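\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qeddef}{\hfill$\triangle$}
\newcommand{\call}{\mathsf{call}}
\newcommand{\intl}{\mathsf{int}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cls}[1]{\mathsf{#1}}

\title{Model Checking Recursive Probabilistic Programs\\ with Three Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
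Probabilistic visibly pushdown automata model programs that combine recursion
with random choice. Winkler, Gehnen and Katoen proved that model checking them
against deterministic stair-parity automata is in $\cls{PSPACE}$, and deduced
bounds for $\omega$-visibly pushdown languages and the logic CaRet. We give a
short proof of their theorem. The acceptance probability is an alternating sum
whose terms are obtained from three monotone iterations. Comparing it with a
threshold amounts to one existential--universal sentence over the reals, which
can be written down in polynomial time. The proof needs no conditional
probabilities, no auxiliary finite Markov chain, and no graph analysis. We also
recover the bounds for non-deterministic automata and CaRet.
\end{abstract}

\section{Introduction}

A \emph{recursive probabilistic program} over finite data can be viewed as a
pushdown automaton that draws its transitions at random. Many requirements on
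such a program, for instance that each call returns in a state meeting a
postcondition, relate calls to their matching returns. They are captured by the
\emph{$\omega$-visibly pushdown languages}~\cite{AM04}. Each of these languages
is recognized by a deterministic visibly pushdown automaton (DVPA) with a
\emph{stair-parity} condition~\cite{LMS04}. Such a condition inspects only the
\emph{steps} of a run, the positions below whose stack height the run never
falls again.

\paragraph{Motivating example.}
Consider a program that repeatedly makes a call with probability $2/3$ and a
return with probability $1/3$. A given call returns with probability $1/2$.
Whether a position is a step depends on the entire future, so conditioning on
this event changes the transition probabilities. Much of the work in earlier
proofs goes into controlling that change. Suppose instead that we just add up
the probabilities of the finite paths that could lead from a call to the next
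step. The push alone contributes $1$, and the paths ending with the matching
return contribute $1/2$. The total $3/2$ is not a probability. This does no
harm, because our argument only needs such totals to be non-negative.

\paragraph{Contributions.}
We give a simpler proof of the main theorem of Winkler, Gehnen and
Katoen~\cite[Section~4.3]{WGK23}:
\begin{quote}\itshape
Given a probabilistic visibly pushdown automaton (pVPA) $\Delta$, a
stair-parity DVPA $\D$, and a rational $\theta$, one can decide in polynomial
space whether $\D$ accepts the trace of $\Delta$ with probability at least
$\theta$.
\end{quote}
The proof is a polynomial-time many-one reduction to the $\exists\forall$-theory
of the reals, and it relies on no earlier result about pushdown automata. We then
derive the other upper bounds of~\cite{WGK23}, listed in Table~\ref{tab}, using
the same automata translations as that paper.

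\begin{table}[t]
\centering
\caption{The bounds of~\cite{WGK23}, and where they are obtained here.}
\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
\emph{specification} & \emph{qualitative} & \emph{quantitative}\\
\midrule
Stair-parity DVPA [Theorem~\ref{thm:main}] & in $\cls{PSPACE}$ & in $\cls{PSPACE}$\\
B\"uchi VPA [Theorem~\ref{thm:buchi}] & $\cls{EXPTIME}$-complete & in $\cls{EXPSPACE}$\\
CaRet formula [Corollary~\ref{cor:caret}] & in $\cls{2EXPTIME}$ & in $\cls{2EXPSPACE}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Techniques and tools.}
The return probabilities of the product $\Delta\times\D$ form a least fixed
point $X$. It determines a non-negative matrix $M$ of totals as in the example,
and multiplication by $M$ shifts any property of the sequence of steps by one
place. Hence the probability $w_p$ that \emph{all} steps have priority at least
$p$ is a greatest fixed point, and the probability $v_p$ that \emph{all but
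finitely many} do is a least fixed point. The acceptance probability is
$\sum_{p\text{ even}}(v_p-v_{p+1})$. Each of $X,w_p,v_p$ depends only on those
before it, so one block of universal quantifiers expresses their extremality,
however many priorities there are.

This removes three parts of the proof in~\cite{WGK23}:
\begin{enumerate}
\item the \emph{step chain}, with its Markov property, the case analysis of its
conditional transition probabilities, and the transfer of measure to it;
\item the computation of its graph, the classification of its bottom strongly
connected components (BSCCs), and the long-run theory of finite Markov chains;
\item the imported theorem that return probabilities have a purely existential
definition over the reals.
\end{enumerate}
In exchange, we use the classical polynomial-space bound for real sentences with
two quantifier blocks, where \cite{WGK23} uses the bound for one block.

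\paragraph{Related work.}
Cutting a probabilistic run at its steps is an idea of Esparza, Ku\v{c}era and
Mayr~\cite{EKM06}. Their conditioned chain underlies~\cite{WGK23}. The summary
chain of Etessami and Yannakakis~\cite{EY12} and the recent support chain of
Pontiggia, Bartocci and Chiari~\cite{PBC26} play the same role. All these proofs
go on to analyze strongly connected components. To stay within the existential
theory of the reals, \cite{EY12} also proves a unique fixed point theorem.

Several of our ingredients are known. Products of visibly pushdown models appear
in~\cite{DBB12,WGK23}. Lemma~\ref{lem:exit} is a matrix form of the least fixed
point characterization in~\cite{EKM06,EY09}, and \cite{EKM06} already describes
that fixed point in first-order arithmetic. Fixed point formulae for co-B\"uchi
and parity probabilities in finite games are due to de Alfaro and
Majumdar~\cite{dAM04}. Writing a parity condition as a union of differences of
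co-B\"uchi conditions is folklore. What we add is the observation that these
ingredients combine directly on the unnormalized matrix $M$, so that parts
1--3 can be dropped.

\paragraph{Paper structure.}
Sections~\ref{sec:spec} and~\ref{sec:models} fix the specifications and the
models. Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:cons} treats B\"uchi VPA and CaRet, and
Section~\ref{sec:concl} concludes.

\section{Visibly Pushdown Specifications}
\label{sec:spec}

A \emph{pushdown alphabet} is a finite set
$\Sigma=\Sigma_\call\uplus\Sigma_\intl\uplus\Sigma_\ret$.

\begin{definition}[VPA~\cite{AM04}]
A \emph{visibly pushdown automaton} over $\Sigma$ has a finite set $S$ of
states, an initial state $s_0$, a finite stack alphabet $\Gamma'$, a bottom
symbol $\bot\notin\Gamma'$, and transition relations
\[
\delta_\call\subseteq(S\times\Sigma_\call)\times(S\times\Gamma'),\quad
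\delta_\intl\subseteq(S\times\Sigma_\intl)\times S,\quad
\delta_\ret\subseteq(S\times\Sigma_\ret\times(\Gamma'\cup\{\bot\}))\times S.
\]
It is a \emph{DVPA} if all three relations are total functions.\qeddef
\end{definition}

A run on an infinite word starts in $s_0$ with stack $\bot$ and makes one move
per letter. A call letter pushes a symbol, and an internal letter leaves the
stack alone. A return letter reads the top symbol and pops it, unless it is
$\bot$. The \emph{height} of a stack does not count $\bot$. A \emph{B\"uchi VPA}
accepts a word if some run on it visits a designated set of states infinitely
often.

\begin{definition}[Steps and stair-parity~\cite{LMS04}]
A position of an infinite run is a \emph{step} if no later position has smaller
stack height. The \emph{footprint} of the run is the sequence of states at its
steps. A \emph{stair-parity DVPA} is a DVPA with priorities
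$\Omega\colon S\to\mathbb{N}_0$. It accepts a word if the footprint of its run
satisfies the \emph{parity condition}: the least priority that occurs infinitely
often is even.\qeddef
\end{definition}

Footprints are infinite, since for each $n$ a position of minimal height among
the positions $\geq n$ is a step. We write $\Lang(\cdot)$ for the language of an
automaton or formula. The next two translations are used only in
Section~\ref{sec:cons}. The second is all we need to know about the temporal
logic CaRet~\cite{AEM04}.

\begin{theorem}[{\cite[Theorem 1]{LMS04}}]
\label{thm:det}
A B\"uchi VPA can be converted in exponential time into a stair-parity DVPA with
the same language.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{AAB07}}]
\label{thm:caret}
A CaRet formula $\varphi$ can be converted in time $2^{O(|\varphi|)}$ into a
B\"uchi VPA with language $\Lang(\varphi)$.
\end{theorem}

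\section{Probabilistic Pushdown Models}
\label{sec:models}

All transition probabilities and thresholds are rationals written in binary.

\begin{definition}[pVPA~\cite{WGK23}]
A \emph{pVPA} $\Delta$ over $\Sigma$ has a finite set
$Q=Q_\call\uplus Q_\intl\uplus Q_\ret$ of states, an initial state $q_0$, a
finite stack alphabet $\Gamma$, a bottom symbol $\bot\notin\Gamma$, and a
labeling $\lambda\colon Q\to\Sigma$ that respects the two partitions. It also
has probability distributions
\begin{itemize}
\item $P_\call(q)$ on $Q\times\Gamma$, for $q\in Q_\call$;
\item $P_\intl(q)$ on $Q$, for $q\in Q_\intl$;
\item $P_\ret(q,Z)$ on $Q$, for $q\in Q_\ret$ and $Z\in\Gamma\cup\{\bot\}$.\qeddef
\end{itemize}
\end{definition}

The pVPA starts in $q_0$ with stack $\bot$ and draws each move from the
applicable distribution, handling its stack as a VPA does. The labels of the
visited states form a random infinite word, the \emph{trace}. We write
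$\PP_\Delta(\Lang)$ for the probability that the trace lies in $\Lang$.
\emph{Quantitative} model checking asks whether $\PP_\Delta(\Lang)\geq\theta$,
and \emph{qualitative} model checking is the case $\theta=1$.

The proof is shortest for a variant without labels and bottom symbol.

\begin{definition}[Stack process]
A \emph{stack process} has a finite set $U=U_\call\uplus U_\intl\uplus U_\ret$
of states, finitely many stack symbols $Z$, and non-negative $U\times U$
matrices $A$, $C_Z$, $R_Z$. From state $u$ it moves to $u'$
\begin{itemize}
\item with probability $A(u,u')$, leaving the stack alone, if $u\in U_\intl$;
\item with probability $C_Z(u,u')$, pushing $Z$, if $u\in U_\call$;
\item with probability $R_Z(u,u')$, popping the top symbol $Z$, if $u\in U_\ret$.
\end{itemize}
In each case the probabilities of the available moves sum to $1$. All other rows
of the matrices are zero. In a return state with empty stack, the process
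\emph{stops}.\qeddef
\end{definition}

A \emph{run from $u$} starts in $u$ with empty stack and either stops or is
infinite. The \emph{weight} of a finite path is the product of the probabilities
of its moves. Only pops read the stack. So when the process starts in $u$ with an
arbitrary stack $\gamma$, it first performs a run from $u$ \emph{on top of}
$\gamma$, with unchanged probabilities. It reads $\gamma$ only if that run stops.

Vectors are columns indexed by $U$, and $\one$ is the all-ones vector.
Inequalities and limits of vectors and matrices are entrywise. For
$T\subseteq U$, let $I_T$ be the diagonal matrix with ones at the states of $T$
and zeros elsewhere.

\section{Model Checking against Stair-parity DVPA by Fixed Points}
\label{sec:main}

We first merge the system and the specification into one stack process. We then
describe the parity probability of any stack process by fixed points.

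\subsection{The Product}

The product runs $\Delta$ and $\D$ side by side. An extra bit records whether
the stack is empty, so that a return at $\bot$ becomes an internal move.

\begin{definition}[Product $\Delta\times\D$]
\label{def:prod}
The stack process $\Delta\times\D$ has states $U=Q\times S\times\{0,1\}$ and
stack symbols $\Gamma\times\Gamma'\times\{0,1\}$. With $a=\lambda(q)$, the moves
from $(q,s,b)$ are as follows.
\begin{itemize}
\item If $q\in Q_\call$, let $(t,Z')=\delta_\call(s,a)$. With probability
$P_\call(q)(r,Z)$, push $(Z,Z',b)$ and go to $(r,t,0)$.
\item If $q\in Q_\intl$, go internally to $(r,\delta_\intl(s,a),b)$ with
probability $P_\intl(q)(r)$.
\item If $q\in Q_\ret$ and $b=1$, go internally to $(r,\delta_\ret(s,a,\bot),1)$
with probability $P_\ret(q,\bot)(r)$.
\item If $q\in Q_\ret$ and $b=0$, pop the top symbol $(Z,Z',b')$ and go to
$(r,\delta_\ret(s,a,Z'),b')$ with probability $P_\ret(q,Z)(r)$.
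\end{itemize}
We put $u_0=(q_0,s_0,1)$ and $\Omega(q,s,b)=\Omega(s)$.\qeddef
\end{definition}

\begin{lemma}
\label{lem:prod}
Runs from states $(q,s,1)$ never stop. The footprint of the run from $u_0$
satisfies the parity condition with probability $\PP_\Delta(\Lang(\D))$.
\end{lemma}

\begin{proof}
All four rules preserve the following invariant: the state has bit $1$ iff the
stack is empty, and a stack symbol has bit $1$ iff it is the lowest one. Return
states of the product have bit $0$, so the run never stops. By the invariant, the
first components perform the random run of $\Delta$, and the second components
perform the run of $\D$ on its trace. The three runs have the same stack heights,
hence the same steps.
\end{proof}

\subsection{Parity Probabilities of Stack Processes}

Fix a stack process with priorities $\Omega\colon U\to\mathbb{N}_0$. Let
$X(u,t)$ be the probability that the run from $u$ stops in $t$, that is, the
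total weight of the finite runs from $u$ that end in $t$. Put $d=\one-X\one$.
Thus $d(u)$ is the probability that the run from $u$ is infinite.

\begin{definition}[Blocks]
A \emph{block} is a path that starts with empty stack and consists of
\begin{enumerate}
\item[(a)] one internal move; or
\item[(b)] a push of some $Z$, a finite run on top of $Z$, and the pop of that
$Z$; or
\item[(c)] one push.
\end{enumerate}
Blocks of types (a) and (b) are \emph{closed}.\qeddef
\end{definition}

The total weights of the closed blocks and of all blocks from $u$ to $u'$ are,
respectively, the $(u,u')$-entries of
\[
N(X)=A+\sum_Z C_ZXR_Z
\qquad\text{and}\qquad
M(X)=N(X)+\sum_Z C_Z .
\]
We abbreviate $M=M(X)$. For a matrix $Y$, let $F(Y)=I_{U_\ret}+N(Y)\,Y$. The map
$F$ is monotone on non-negative matrices.

\begin{lemma}[cf.~\cite{EKM06,EY09}]
\label{lem:exit}
$X$ is the least non-negative solution of $Y=F(Y)$, and $X=\lim_n F^n(0)$.
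\end{lemma}

\begin{proof}
A run has no moves iff it starts in a return state. Any other finite run splits
uniquely into a closed block followed by a finite run: cut it at the first
position after the start where the stack is empty. Conversely, each such
concatenation is a finite run. Summing weights gives $X=F(X)$.

Let $X_n$ be the contribution to $X$ of the runs with fewer than $n$ moves. Then
$X_0=0$. Also $X_{n+1}\leq F(X_n)$, because the runs inside and after the closed
block are shorter than the whole run. By induction, $X_n\leq F^n(0)\leq Y$ for
every non-negative solution $Y$, including $Y=X$. Both claims follow from
$X_n\to X$.
\end{proof}

The event that a given position is a step is a countable intersection of events
about finite prefixes, so the footprint is a measurable function of an infinite
run. For a Borel set $L\subseteq U^\omega$ we may therefore define the vector
\[
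\mu_L(u)=\PP(\text{the run from $u$ is infinite and its footprint lies in $L$}).
\]
In particular, $\mu_{U^\omega}=d$. We write $TL$ for the set of words consisting
of a letter of $T$ followed by a word of $L$.

\begin{lemma}[Shift]
\label{lem:shift}
$\mu_{TL}=I_TM\mu_L$ for all $T\subseteq U$ and all Borel sets
$L\subseteq U^\omega$.
\end{lemma}

\begin{proof}
Consider an infinite run from $u$. Position $0$ is its first step. The path up
to the second step is a block:
\begin{itemize}
\item If the first move is internal, or pushes a symbol that is never popped,
then position $1$ is a step. This gives type (a) or (c).
\item Otherwise the stack is first empty again at some position $j\geq2$. Then
$j$ is a step and $1,\dots,j-1$ are not. This gives type (b).
\end{itemize}
After the block the stack never gets lower than it is at the end of the block.
So the remainder is an infinite run from the last state $u'$ of the block,
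performed on top of the current stack. Conversely, if a block from $u$ is
followed by such an infinite run, then the whole run is infinite and its second
step is the end of the block. Its footprint is $u$ followed by the footprint of
the remainder.

For $u\in T$, the event defining $\mu_{TL}(u)$ is therefore the disjoint union,
over the countably many blocks $\beta$ from $u$, of the events ``the process
follows $\beta$ and then performs, on top of the current stack, an infinite run
with footprint in $L$''. If $\beta$ ends in $u'$, this event has probability
$\mathrm{weight}(\beta)\,\mu_L(u')$, since $\beta$ is a fixed finite path.
Summing over $\beta$ gives $(M\mu_L)(u)$. For $u\notin T$, both sides of the
claim vanish.
\end{proof}

For $p\in\mathbb{N}_0$, let $T_p=\{u\in U\mid\Omega(u)\geq p\}$, and put
\[
w_p=\mu_{T_p^\omega},\qquad v_p=\mu_{U^*T_p^\omega}.
\]

\begin{lemma}
\label{lem:fix}
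The vector $w_p$ is the greatest solution of $y=I_{T_p}My$ with $y\leq d$. The
vector $v_p$ is the least solution of $y=My$ with $y\geq w_p$.
\end{lemma}

\begin{proof}
The sets $T_p^nU^\omega$ decrease to $T_p^\omega$, and the sets $U^nT_p^\omega$
increase to $U^*T_p^\omega$. By Lemma~\ref{lem:shift} and continuity of measure,
\[
w_p=\lim_n\,(I_{T_p}M)^nd
\qquad\text{and}\qquad
v_p=\lim_n M^nw_p,
\]
where the first sequence decreases and the second increases. Hence both vectors
are solutions and obey the stated bounds. Now use $M\geq0$. If $y=I_{T_p}My$ and
$y\leq d$, then $y=(I_{T_p}M)^ny\leq(I_{T_p}M)^nd$ for all $n$, so $y\leq w_p$.
If $y=My$ and $y\geq w_p$, then $y=M^ny\geq M^nw_p$ for all $n$, so $y\geq v_p$.
\end{proof}

\begin{example}
The program from the introduction has an internal state $e$, a call state $c$,
a return state $r$, and one stack symbol $Z$. Its moves are $A(e,c)=2/3$,
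$A(e,r)=1/3$, and $C_Z(c,e)=R_Z(r,e)=1$. The entry $X(e,r)=1/2$ is the least
root of $x=\frac13+\frac23x^2$. In the order $e,c,r$,
\[
M=\begin{pmatrix}0&2/3&1/3\\ 3/2&0&0\\ 0&0&0\end{pmatrix},
\qquad
d=Md=\begin{pmatrix}1/2\\ 3/4\\ 0\end{pmatrix}.
\]
With $\Omega(e)=\Omega(c)=2$ and $\Omega(r)=1$, we get $w_2=v_2=d$ and
$w_3=v_3=0$. This reflects that $r$ never occurs at a step.\qeddef
\end{example}

\subsection{The Main Theorem}

Our only external tool is the following case of Renegar's decision procedure.

\begin{theorem}[{\cite{Ren92}; see also \cite[Remark 13.10]{BPR06}}]
\label{thm:reals}
Truth of sentences
$\exists x\in\mathbb{R}^m\,\forall y\in\mathbb{R}^n\colon\psi(x,y)$ is decidable
in $\cls{PSPACE}$. Here $m$, $n$ and $\psi$ are part of the input, and $\psi$ is
a Boolean combination of equations and inequalities between polynomials of
degree at most two with rational coefficients.
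\end{theorem}

\begin{theorem}
\label{thm:main}
Given a pVPA $\Delta$, a stair-parity DVPA $\D$ over the same pushdown alphabet,
and $\theta\in[0,1]\cap\mathbb{Q}$, one can construct in polynomial time a
sentence as in Theorem~\ref{thm:reals} that is true iff
$\PP_\Delta(\Lang(\D))\geq\theta$. In particular, this inequality is decidable
in $\cls{PSPACE}$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Form $\Delta\times\D$, and let $E$ be the set of even
priorities of its states. The least priority occurring infinitely often in a
word equals $p$ iff the word lies in $U^*T_p^\omega$ but not in the subset
$U^*T_{p+1}^\omega$. So Lemma~\ref{lem:prod} gives
\begin{equation}
\label{eq:sum}
\PP_\Delta(\Lang(\D))=\sum_{p\in E}\bigl(v_p(u_0)-v_{p+1}(u_0)\bigr).
\end{equation}

\textbf{Step 2.} For a quantifier-free formula $\phi$, let
$x=\min\{y\mid\phi(y)\}$ abbreviate
\[
\phi(x)\wedge\forall y\,\bigl(\phi(y)\rightarrow x\leq y\bigr),
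\]
and define $\max$ dually. Let $J=\{p,p+1\mid p\in E\}$. With a matrix $\hat X$
and vectors $\hat w_p,\hat v_p$ of real variables, consider the sentence
\begin{align*}
\exists\hat X,(\hat w_p,\hat v_p)_{p\in J}\colon\quad
&\hat X=\min\{Y\mid Y\geq0\wedge Y=F(Y)\}\\
{}\wedge{}&\bigwedge_{p\in J}
 \hat w_p=\max\{y\mid y\leq\one-\hat X\one\wedge y=I_{T_p}M(\hat X)\,y\}\\
{}\wedge{}&\bigwedge_{p\in J}
 \hat v_p=\min\{y\mid y\geq\hat w_p\wedge y=M(\hat X)\,y\}\\
{}\wedge{}&\sum_{p\in E}\bigl(\hat v_p(u_0)-\hat v_{p+1}(u_0)\bigr)\geq\theta .
\end{align*}
By Lemma~\ref{lem:exit}, the first line holds iff $\hat X=X$. Given this, the
next two lines hold iff $\hat w_p=w_p$ and $\hat v_p=v_p$ for all $p\in J$, by
Lemma~\ref{lem:fix}. By~\eqref{eq:sum}, the sentence is thus true iff
$\PP_\Delta(\Lang(\D))\geq\theta$.

Its body is a conjunction of universal formulae. Renaming their bound variables
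apart and moving the quantifiers outward gives the $\exists\forall$ form. We have
$|J|\leq2|S|$, and all polynomials have degree at most two because $N(\cdot)$ and
$M(\cdot)$ are affine. Their coefficients are sums of products of at most two
input numbers. So the sentence can be written in polynomial time, and
Theorem~\ref{thm:reals} applies.
\end{proof}

\begin{remark}
Two recent preprints~\cite{Mei26,OAI26} place the $\exists\forall$-theory of the
reals in the counting hierarchy. Granting their result, our reduction puts the
problem of Theorem~\ref{thm:main} in the counting hierarchy as well. Nothing
else here depends on them.
\end{remark}

\section{Consequences for B\"uchi VPA and CaRet}
\label{sec:cons}

The quantitative bounds follow by translating the specification. The sharper
qualitative bounds need an algorithm that takes polynomial time in $\D$. For
this purpose only, we use the graph criterion of~\cite{WGK23}, which
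Lemma~\ref{lem:shift} justifies in a few lines.

Deleting $\bot$ and the transitions that read it turns $\Delta$ into a stack
process $\Delta^-$. Let $\mathit{Div}(\Delta)$ be the set of states from which
the run of $\Delta^-$ is infinite with positive probability.

\begin{lemma}
\label{lem:qual}
Given $\Delta$, $\D$ and $\mathit{Div}(\Delta)$, one can decide in polynomial
time whether $\PP_\Delta(\Lang(\D))=1$.
\end{lemma}

\begin{proof}
In $\Delta\times\D$, let $U_+=\{u\mid d(u)>0\}$, and recall that $d(u_0)=1$.
Lemma~\ref{lem:shift} gives $d=Md$, so $K(u,u')=M(u,u')\,d(u')/d(u)$ is a
stochastic matrix on $U_+$. By the same lemma, for $u_1,\dots,u_n\in U_+$ the
footprint of the run from $u_0$ begins with $u_0\cdots u_n$ with probability
\[
M(u_0,u_1)\cdots M(u_{n-1},u_n)\,d(u_n)=K(u_0,u_1)\cdots K(u_{n-1},u_n).
\]
Thus the footprint is a Markov chain with matrix $K$; it is the step chain
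of~\cite{WGK23}. In a finite Markov chain, the states visited infinitely often
almost surely form a BSCC, and every reachable BSCC arises with positive
probability~\cite[Ch.~10]{BK08}. So we must check that the least priority of
each reachable BSCC is even. This only requires $U_+$ and the positions of the
non-zero entries of $M$.

We have $d(q,s,1)=1$ by Lemma~\ref{lem:prod}. In a run from $(q,s,0)$ all bits
stay $0$, and the first components perform a run of $\Delta^-$ from $q$. Hence
$(q,s,0)\in U_+$ iff $q\in\mathit{Div}(\Delta)$. For $Y\geq0$, the support of
$F(Y)$ depends only on the support of $Y$. The supports of the increasing
sequence $F^n(0)$ therefore stabilize within $|U|^2$ rounds of Boolean matrix
operations. By Lemma~\ref{lem:exit}, the result is the support of $X$, which
determines that of $M$.
\end{proof}

\begin{theorem}
\label{thm:buchi}
For a pVPA $\Delta$ and a B\"uchi VPA $\B$, quantitative model checking is in
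$\cls{EXPSPACE}$, and qualitative model checking is $\cls{EXPTIME}$-complete.
\end{theorem}

\begin{proof}
Determinize $\B$ by Theorem~\ref{thm:det}. Theorem~\ref{thm:main} gives the first
claim. For the second, apply Lemma~\ref{lem:exit} to $\Delta^-$ and its map $F$:
\[
q\in\mathit{Div}(\Delta)\iff
\exists Y\colon\ Y\geq0\ \wedge\ Y=F(Y)\ \wedge\ (Y\one)(q)<1 .
\]
By Theorem~\ref{thm:reals}, we can compute $\mathit{Div}(\Delta)$ in space
polynomial in $|\Delta|$, hence in exponential time. Now use
Lemma~\ref{lem:qual}. As in~\cite{WGK23}, hardness is quoted
from~\cite[Theorem~8]{EY05}, by which the qualitative problem is
$\cls{EXPTIME}$-hard even for B\"uchi automata without a stack.
\end{proof}

Composing with Theorem~\ref{thm:caret} costs one more exponential.

\begin{corollary}
\label{cor:caret}
For pVPA and CaRet formulae, quantitative model checking is in
$\cls{2EXPSPACE}$, and qualitative model checking is in $\cls{2EXPTIME}$.
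\end{corollary}

If $\Delta$ is a \emph{one-counter} pVPA, meaning $|\Gamma|=1$, then
$\mathit{Div}(\Delta)$ is computable in polynomial
time~\cite[Theorem~4]{BEKK13}. Lemma~\ref{lem:qual} then yields the remaining
bound of~\cite{WGK23}.

\begin{corollary}
Qualitative model checking of one-counter pVPA against stair-parity DVPA is in
$\cls{P}$.
\end{corollary}

\section{Conclusion}
\label{sec:concl}

Splitting off the first block of a run gives one equation for finite runs and
one for infinite runs. Together with monotone convergence, these two equations
determine the stair-parity probability and express it by one real sentence of
polynomial size. A finite Markov chain is needed only for the faster qualitative
algorithms, where it arises by rescaling $M$. Our bounds for CaRet still pass
through determinization, and the argument does not settle whether that
exponential can be saved.

\begin{thebibliography}{BEKK13}

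\bibitem[AAB+07]{AAB07}
R.~Alur, M.~Arenas, P.~Barcel\'o, K.~Etessami, N.~Immerman, and L.~Libkin.
First-order and temporal logics for nested words.
In \emph{LICS}, pages 151--160, 2007.

\bibitem[AEM04]{AEM04}
R.~Alur, K.~Etessami, and P.~Madhusudan.
A temporal logic of nested calls and returns.
In \emph{TACAS}, LNCS 2988, pages 467--481, 2004.

\bibitem[AM04]{AM04}
R.~Alur and P.~Madhusudan.
Visibly pushdown languages.
In \emph{STOC}, pages 202--211, 2004.

\bibitem[BEKK13]{BEKK13}
T.~Br\'azdil, J.~Esparza, S.~Kiefer, and A.~Ku\v{c}era.
Analyzing probabilistic pushdown automata.
\emph{Formal Methods Syst. Des.}, 43(2):124--163, 2013.

\bibitem[BK08]{BK08}
C.~Baier and J.-P.~Katoen.
\emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, and M.-F.~Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem[dAM04]{dAM04}
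L.~de~Alfaro and R.~Majumdar.
Quantitative solution of omega-regular games.
\emph{J. Comput. Syst. Sci.}, 68(2):374--397, 2004.

\bibitem[DBB12]{DBB12}
C.~Dubslaff, C.~Baier, and M.~Berg.
Model checking probabilistic systems against pushdown specifications.
\emph{Inf. Process. Lett.}, 112(8--9):320--328, 2012.

\bibitem[EKM06]{EKM06}
J.~Esparza, A.~Ku\v{c}era, and R.~Mayr.
Model checking probabilistic pushdown automata.
\emph{Log. Methods Comput. Sci.}, 2(1:2), 2006.
Conference version in \emph{LICS} 2004.

\bibitem[EY05]{EY05}
K.~Etessami and M.~Yannakakis.
Algorithmic verification of recursive probabilistic state machines.
In \emph{TACAS}, LNCS 3440, pages 253--270, 2005.

\bibitem[EY09]{EY09}
K.~Etessami and M.~Yannakakis.
Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear
equations. \emph{J. ACM}, 56(1):1:1--1:66, 2009.

\bibitem[EY12]{EY12}
K.~Etessami and M.~Yannakakis.
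Model checking of recursive probabilistic systems.
\emph{ACM Trans. Comput. Log.}, 13(2), Article 12, 2012.

\bibitem[LMS04]{LMS04}
C.~L\"oding, P.~Madhusudan, and O.~Serre.
Visibly pushdown games.
In \emph{FSTTCS}, LNCS 3328, pages 408--420, 2004.

\bibitem[Mei26]{Mei26}
A.~Meiburg.
$\exists\mathbb{R}\subseteq\mathsf{CH}$.
Preprint, arXiv:2610.10514, 2026.

\bibitem[Ope26]{OAI26}
OpenAI.
Existential--universal real sentences in the counting hierarchy.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[PBC26]{PBC26}
F.~Pontiggia, E.~Bartocci, and M.~Chiari.
Model checking probabilistic operator precedence automata.
\emph{ACM Trans. Comput. Log.}, 27(4), Article 24, 2026. arXiv:2404.03515.

\bibitem[Ren92]{Ren92}
J.~Renegar.
On the computational complexity and geometry of the first-order theory of the
reals, Parts I--III. \emph{J. Symb. Comput.}, 13(3):255--352, 1992.

\bibitem[WGK23]{WGK23}
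T.~Winkler, C.~Gehnen, and J.-P.~Katoen.
Model checking temporal properties of recursive probabilistic programs.
\emph{Log. Methods Comput. Sci.}, 19(4:24), 2023. arXiv:2111.03501.

\end{thebibliography}

\end{document}
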